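\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\newtheorem*{thmA}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Geh}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Entropy of pure mixing maps: a short proof]{On entropy of pure mixing maps on the Gehman dendrite: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kwietniak, Oprocha, and Tomaszewski proved that each $\alpha\in(0,\infty]$ is the topological entropy of a mixing, non-exact map of the Gehman dendrite. We give a short and elementary proof of this theorem. Our map is explicit: it is the adding machine of the binary tree followed by a folding of a single arc. It sends edges onto finite unions of edges, and its entropy is found directly from the definition. No results on tree maps, constant slope models, or Hausdorff dimension are needed.
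\end{abstract}

\maketitle

\section{Introduction}

On a one-dimensional space, a qualitative assumption such as transitivity often forces a lower bound on topological entropy. It is then natural to ask which values of entropy actually occur in a given class of maps, a question in the spirit of Katok's flexibility programme \cite{EK}. This note concerns \emph{pure mixing} maps, those which are topologically mixing without being exact.

Although exactness is stronger than mixing, it may cost less entropy. Hara\'nczyk and Kwietniak \cite{HK} found that on the interval the infimum of entropy is $\log(3)/2$ for pure mixing maps, against $\log(2)/2$ for exact maps. Together with Oprocha they extended this phenomenon to other graphs \cite{HKO}. The Gehman dendrite $\Geh$, which is the infinite binary tree compactified by its ends, behaves differently. Its transitive maps have positive entropy \cite[Theorem C]{DSS}, and \v{S}pitalsk\'y \cite[Theorem A]{Spitalsky} showed that the infimum for its exact maps is zero. Kwietniak, Oprocha, and Tomaszewski \cite{KOT} then proved that positivity is the only restriction in the pure mixing case.

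\begin{thmA}[\cite{KOT}; Theorem \ref{thm:main} below]
Every $\alpha\in(0,\infty]$ is the topological entropy of some pure mixing map of the Gehman dendrite.
\end{thmA}

To our knowledge, the only earlier proof is the one in \cite{KOT}. There, $\Geh$ is cut into floors made of finite trees of growing height. The floors receive exact Markov tree maps, obtained by adapting the inductive proof of \cite[Lemma 9.2]{HKO}, and are remetrised by means of a constant slope theorem. Two infinite series of perturbations connect the floors, and the entropy of the result is bounded by a theorem of Misiurewicz involving Hausdorff dimension.

We replace this construction with the formula
\[
F=\Phi\circ A,
\]
where $A$ is the adding machine and $\Phi$ is the identity outside one arc, which it folds along the walks listed in \eqref{eq:walks}. The simplification comes from not asking for mixing on each floor separately. With $F$ defined on all of $\Geh$ at once, one reads from \eqref{eq:walks} that every edge eventually covers every other edge. Hence there are no tree maps to import and nothing to perturb. We use only two standard entropy estimates, and we include their short proofs.

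Several ideas are borrowed. From \cite{KOT} we keep the general plan: move the vertices by the adding machine, let the levels overshoot into one another, approach $\alpha$ from below on deep levels, and bound the entropy from above by a Lipschitz constant. Pure mixing maps of $\Geh$ that stretch edges over paths of edges were built, without control of entropy, by Oprocha and Tomaszewski \cite{OT1}, and our covering argument for mixing is of the same kind as \cite[Lemma 3.7]{OT1}. Our map belongs to the class of Markovian maps, whose measures of maximal entropy they study in \cite{OT2}. Choosing lengths in order to control slopes is a classical device going back to Parry \cite{Parry}; see \cite{BBPRV} for countably Markov maps.

\section{Preliminaries}

\subsection{The Gehman dendrite}\label{sec:setup}
Up to homeomorphism, $\Geh$ is the only dendrite with a Cantor set of endpoints and with all branch points of order $3$ \cite[Theorem 4.1]{ACPS}. We work with its usual model, and write $[x,y]$ for the arc from $x$ to $y$.

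There is a \emph{vertex} $c_\omega$ for each nonempty finite binary word $\omega$. The only \emph{edge of level $1$} is $[c_0,c_1]$; its midpoint, the root of the binary tree, is not counted as a vertex. For $n\ge2$, the \emph{edges of level $n$} are the arcs $[c_\omega,c_{\omega i}]$ with $\omega\in\{0,1\}^{n-1}$ and $i\in\{0,1\}$. Thus level $n$ has $p_n$ edges, where
\[
p_1=1,\qquad p_n=2^n\quad\text{for } n\ge2.
\]
Each edge is a copy of $[0,1]$, so it makes sense to speak of linear (affine) maps between subarcs of edges. The union of the edges is dense in $\Geh$. Its complement consists of the \emph{endpoints} $c_{\bar\omega}$, where $\bar\omega\in\{0,1\}^\infty$. The subdendrites hanging from the vertices $c_\omega$, with $\omega$ a prefix of $\bar\omega$, form a neighbourhood base at $c_{\bar\omega}$.

Suppose that each edge $E$ is given a length $|E|>0$, spread uniformly along $E$, and that $L=\sum_E|E|<\infty$. Let $d(x,y)$ be the length of $[x,y]$. We call $d$ a \emph{metric of finite length} $L$. It induces the topology of $\Geh$. Indeed, the identity $\Geh\to(\Geh,d)$ is clearly continuous away from the endpoints. It is continuous at the endpoints because the total length of the levels beyond $n$ tends to $0$. By compactness it is a homeomorphism. The \emph{slope} of a linear map is the factor by which it multiplies lengths.

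For $\omega\in\{0,1\}^n$, let $\omega\oplus1$ be the result of adding $1$ modulo $2^n$, the first letter being the least significant digit. This operation permutes $\{0,1\}^n$ in a single cycle and commutes with deleting the last letter. Hence $c_\omega\mapsto c_{\omega\oplus1}$ is an automorphism of the tree. Extending it linearly to the edges and continuously to the endpoints gives a homeomorphism $A\colon\Geh\to\Geh$, the \emph{adding machine}. For every $n\ge1$, it permutes the $p_n$ edges of level $n$ in a single cycle. In particular, it maps $[c_0,c_1]$ onto itself.

\subsection{Notions from topological dynamics}
Let $f$ be a continuous map of a compact metric space $(X,d)$ to itself.

\begin{definition}
The map $f$ is \emph{mixing} if, given nonempty open sets $U$ and $V$, the set $f^t(U)$ meets $V$ for all large $t$. It is \emph{exact} if every nonempty open set is mapped onto $X$ by some iterate of $f$. A mixing map that fails to be exact is \emph{pure mixing}.
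\end{definition}

A set $Z\subseteq X$ is \emph{$(t,\delta)$-separated} if for all distinct $x,y\in Z$ there is $0\le i<t$ with $d(f^i(x),f^i(y))>\delta$. If $\operatorname{sep}(t,\delta)$ is the largest cardinality of such a set, then the \emph{topological entropy} of $f$ is
\[
h(f)=\lim_{\delta\searrow0}\ \limsup_{t\to\infty}\frac1t\log\operatorname{sep}(t,\delta).
\]
It is the same for all metrics inducing the topology of $X$. Logarithms are natural.

\subsection{Entropy of dendrite maps}
The following estimates are classical. The first is a special case of \cite[Theorem 3.2.9]{KH}, and the second is the usual horseshoe bound.

\begin{lemma}\label{lem:entropy}
Let $f\colon\Geh\to\Geh$ be continuous and let $d$ be a metric of finite length $L$.
\begin{enumerate}
\item\label{it:upper} If $f$ is $s$-Lipschitz with respect to $d$, where $s\ge1$, then $h(f)\le\log s$.
\item\label{it:lower} If $p,k\ge1$ and an edge $I$ contains pairwise disjoint closed arcs $J_1,\dots,J_k$ with $f^p(J_i)\supseteq I$ for all $i$, then $h(f)\ge\frac1p\log k$.
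\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0<\delta<\diam\Geh$, let $Z$ be $(t,\delta)$-separated, and put $r=\delta s^{-t}/2$. Distinct points of $Z$ are more than $2r$ apart, so the closed $r$-balls around them are disjoint. Each ball contains an arc of length $r$, because $r<\diam(\Geh)/2$. Hence $\#Z\le L/r=2Ls^t/\delta$.

(2) We may assume $k\ge2$. Let $\delta>0$ be smaller than all distances between the arcs $J_i$. For each $(i_0,\dots,i_{t-1})\in\{1,\dots,k\}^t$, taking successive preimages gives a point $x$ with $f^{pj}(x)\in J_{i_j}$ for $0\le j<t$. These $k^t$ points are $(pt,\delta)$-separated.
\end{proof}

\section{Main Theorem}

We choose an arc in $\Geh$, the spine, containing one edge of each level. The adding machine brings an edge of level $n\ge2$ to the spine once in $2^n$ steps. Folding it there $k_n$ times over itself produces entropy at least $2^{-n}\log k_n$, and we let these numbers tend to $\alpha$.

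For mixing, orbits must also travel between levels in both directions, and when $\alpha$ is small this must add very little entropy. We therefore let the levels before some large $N$ lead only downwards. With geometrically decreasing lengths, this needs a slope only slightly above $1$. The way back up starts at level $N$. It needs a stretch that is exponential in $N$, but this stretch can be spread over $2^N$ steps.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le\infty$. Then some pure mixing map $F\colon\Geh\to\Geh$ satisfies $h(F)=\alpha$.
\end{theorem}

\begin{proof}
Put $s=e^\alpha\in(1,\infty]$. Three steps define the map and a metric, and four claims verify their properties.

\begin{step}
Choice of the parameters.
\end{step}

If $\alpha<\infty$, choose $0<\epsilon\le1/3$ with $1+2\epsilon\le s$, and then $N\ge2$ so large that $\epsilon^Ns^{2^N}\ge2$. Define positive integers
\[
k_n=1\quad\text{for } 1\le n<N,\qquad
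k_n=\bigl\lfloor\tfrac12\epsilon^Ns^{2^n}\bigr\rfloor\quad\text{for } n\ge N.
\]
If $\alpha=\infty$, take $\epsilon=1/3$, $N=2$, and $k_n=n^{2^n}$. In both cases $k_n=1$ for $n<N$, and
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}2^{-n}\log k_n=\alpha.
\end{equation}

\begin{step}
Definition of the map $F$.
\end{step}

Let $v_0=c_1$ and $v_n=c_{0^n}$ for $n\ge1$. Then $I_n=[v_{n-1},v_n]$ is an edge of level $n$. These edges, together with the endpoint $c_{0^\infty}$, form an arc $S$, the \emph{spine} (Figure \ref{fig:spine}). Give $I_n$ the length
\[
|I_n|=\epsilon^n/k_n.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-1.2,-1)--(-2.4,0);
\draw (1.2,-1)--(2.4,0)--(3.6,-1);
\foreach \x in {-3.6,-1.2,1.2,3.6}{
  \draw (\x,-1)--++(-0.6,-1);
  \draw (\x,-1)--++(0.6,-1);
  \fill (\x,-1) circle (2pt);
}
\foreach \x in {-4.2,-3,-1.8,-0.6,0.6,1.8,3,4.2}{
  \draw[densely dotted] (\x,-2)--++(-0.25,-0.55);
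  \draw[densely dotted] (\x,-2)--++(0.25,-0.55);
  \fill (\x,-2) circle (2pt);
}
\fill (-2.4,0) circle (2pt);
\fill (2.4,0) circle (2pt);
\draw[line width=1.8pt] (2.4,0)--(-2.4,0)--(-3.6,-1)--(-4.2,-2)--(-4.45,-2.55);
\node[above] at (2.4,0.05) {$v_0=c_1$};
\node[above] at (-2.4,0.05) {$v_1=c_0$};
\node[left] at (-3.65,-0.95) {$v_2$};
\node[left] at (-4.25,-2) {$v_3$};
\node[above] at (0,0) {$I_1$};
\node at (-3.25,-0.3) {$I_2$};
\node at (-4.25,-1.45) {$I_3$};
\end{tikzpicture}
\caption{The first three levels of $\Geh$, with the spine in bold.}
\label{fig:spine}
\end{figure}

Let $W_n$ be the following walk from $v_{n-1}$ to $v_n$, where an arrow means moving straight along the spine:
\begin{equation}\label{eq:walks}
\begin{aligned}
&v_{n-1}\to v_{n+1}\to v_n &&\text{if } n<N,\\
&v_{n-1}\to v_{n-N}\to v_{n+1}\to v_n\ \underbrace{\to v_{n-1}\to v_n}_{\text{repeated $k_n$ times}} &&\text{if } n\ge N.
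\end{aligned}
\end{equation}
Define $\Phi\colon\Geh\to\Geh$ as follows. As $x$ runs through $I_n$ from $v_{n-1}$ to $v_n$, the point $\Phi(x)$ follows $W_n$ at constant speed. All points outside $\bigcup_n I_n$ are fixed.

The map $\Phi$ fixes every $v_n$, and $\Phi(I_n)=[v_{n-N},v_{n+1}]$ for $n\ge N$. So $\Phi|_S$ is continuous, also at $c_{0^\infty}$. On the closed set obtained from $\Geh$ by removing the interiors of all $I_n$, the map $\Phi$ is the identity. Hence $\Phi$ is continuous. Moreover, $\Phi(E)\supseteq E$ for every edge $E$. Therefore
\[
F=\Phi\circ A
\]
is a continuous surjection of $\Geh$.

The edges of level $n$ are $A^j(I_n)$ for $0\le j<p_n$, and only $I_n$ lies on the spine. Consequently,
\begin{equation}\label{eq:return}
F=A\ \text{ on }A^j(I_n)\text{ for }0\le j<p_n-1,
\qquad
F^{p_n}=\Phi\circ A^{p_n}\ \text{ on }I_n.
\end{equation}
Here $A^{p_n}$ maps $I_n$ onto itself. For $n\ge2$ it fixes $v_{n-1}$ and $v_n$, so it is the identity on $I_n$.

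\begin{step}
Definition of the metric.
\end{step}

Let $w_n$ be the length of the walk $W_n$, counted with multiplicity. For $n<N$ we have $|I_n|=\epsilon^n$, so
\begin{equation}\label{eq:short}
|I_n|<w_n=|I_n|+2|I_{n+1}|\le(1+2\epsilon)|I_n|.
\end{equation}
For $n\ge N$, the first three moves of $W_n$ cross only edges $I_i$ with $i>n-N$, each at most twice. The remaining moves have total length $2k_n|I_n|=2\epsilon^n$. As $\epsilon\le1/3$, we get
\begin{equation}\label{eq:long}
k_n|I_n|<w_n\le2\sum_{i>n-N}\epsilon^i+2\epsilon^n\le2\epsilon^{n-N}=2\epsilon^{-N}k_n|I_n|.
\end{equation}
Put
\[
s_n=\bigl(w_n/|I_n|\bigr)^{1/p_n}.
\]
By Step 1, we have $1+2\epsilon\le s$ and $2\epsilon^{-N}k_n\le s^{2^n}$ for $n\ge N$ (trivially so if $s=\infty$). Hence \eqref{eq:short} and \eqref{eq:long} give $1<s_n\le s$ for all $n$. Also, $s_n\to s$ by \eqref{eq:limit} and the first inequality in \eqref{eq:long}. It follows that
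\[
\sigma=\inf_n s_n>1.
\]
Now extend the lengths from the spine to all edges by setting
\[
|A^j(I_n)|=s_n^j\,|I_n|\qquad\text{for } 0\le j<p_n.
\]
Every edge of level $n$ is shorter than $s_n^{p_n}|I_n|=w_n$. So the total length satisfies $L\le\sum_n2^nw_n$, which is finite by \eqref{eq:long} because $2\epsilon<1$. From now on, $\Geh$ carries the resulting metric $d$ of finite length.

\begin{claim}\label{claim:slope}
Every edge of level $n$ splits into finitely many arcs, each of which $F$ maps linearly, with slope $s_n$, onto an edge.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:slope}]
If $j<p_n-1$, then by \eqref{eq:return} the edge $A^j(I_n)$ is mapped linearly onto $A^{j+1}(I_n)$, which is $s_n$ times longer. The remaining edge $A^{p_n-1}(I_n)$ has length $w_n/s_n$, and $A$ maps it linearly onto $I_n$. On this edge, $F$ therefore follows $W_n$ at constant speed $s_n$, and $W_n$ consists of finitely many crossings of whole edges.
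\end{proof}

\begin{claim}\label{claim:upper}
The entropy of $F$ is at most $\alpha$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:upper}]
We may assume $\alpha<\infty$. If $x$ and $y$ are not endpoints, then by Claim \ref{claim:slope} the arc $[x,y]$ splits into finitely many arcs on which $F$ is linear with slope at most $s$. Thus $d(F(x),F(y))\le s\,d(x,y)$. By continuity this holds for all $x,y\in\Geh$, and Lemma \ref{lem:entropy}\eqref{it:upper} gives $h(F)\le\log s=\alpha$.
\end{proof}

\begin{claim}\label{claim:lower}
The entropy of $F$ is at least $\alpha$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lower}]
Let $n\ge N$. By \eqref{eq:return}, we have $F^{2^n}=\Phi$ on $I_n$. The repeated part of $W_n$ contains $k_n$ moves $v_{n-1}\to v_n$, no two of them consecutive. They correspond to $k_n$ pairwise disjoint closed subarcs of $I_n$, each mapped by $\Phi$ onto $I_n$. Lemma \ref{lem:entropy}\eqref{it:lower} gives $h(F)\ge2^{-n}\log k_n$, which tends to $\alpha$ by \eqref{eq:limit}.
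\end{proof}

\begin{claim}\label{claim:mixing}
The map $F$ is mixing, but not exact.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:mixing}]
By Claim \ref{claim:slope} and induction on $t$, every edge splits into finitely many arcs, each of which $F^t$ maps linearly, with slope at least $\sigma^t$, onto an edge. In particular, $F^t(I_1)$ is a finite union of edges, so it never equals $\Geh$. As $I_1$ has nonempty interior, $F$ is not exact.

Write $E\rightsquigarrow E'$ if $F^t(E)\supseteq E'$ for some $t\ge0$. This relation is transitive. Since $F(E)\supseteq A(E)$ for every edge $E$, it holds between any two edges of the same level. Since $F^{p_n}(I_n)=\Phi(I_n)$, we read from \eqref{eq:walks} that
\[
I_n\rightsquigarrow I_{n+1}\ \text{ for } n\ge1,\qquad
I_n\rightsquigarrow I_{n-1}\ \text{ for } n>N,\qquad
I_N\rightsquigarrow I_1.
\]
So every level leads to level $N$, level $N$ leads to level $1$, and level $1$ leads to every level. Hence $E\rightsquigarrow E'$ for all edges $E$ and $E'$.

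Let $U,V\subseteq\Geh$ be nonempty and open, and pick an edge $E$ meeting $V$. The set $U$ contains a ball centred on some edge, and the arcs in the first paragraph have length at most $L\sigma^{-t}$. So for large $t$ one of them lies in $U$, and $F^t(U)$ contains an edge. Therefore there are $a,b\ge0$ with $F^a(U)\supseteq I_1$ and $F^b(I_1)\supseteq E$. Finally, $F(I_1)\supseteq A(I_1)=I_1$, so for every $t\ge a+b$ we have
\[
F^t(U)\supseteq F^b\bigl(F^{t-a-b}(I_1)\bigr)\supseteq F^b(I_1)\supseteq E.
\]
Thus $F^t(U)$ meets $V$ for all $t\ge a+b$.
\end{proof}

By Claims \ref{claim:upper}, \ref{claim:lower}, and \ref{claim:mixing}, the map $F$ is pure mixing and $h(F)=\alpha$.
\end{proof}

\end{document}
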